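\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\lam}{\lambda}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cRan}{\operatorname{\overline{Ran}}}
\newcommand{\cspan}{\operatorname{\overline{span}}}
\newcommand{\bmat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1
  \end{smallmatrix}\right]}

\begin{document}

\title[Realizations with a prescribed output pair]{Realizations of
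Arveson-space multipliers with a prescribed output pair: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang described all weakly coisometric, coisometric
and unitary realizations of a contractive multiplier of the Arveson
space in which the state and output operators are prescribed. We give a
short, self-contained proof of their theorem, including its explicit
formula. After the defect of the prescribed column has been factored,
the problem is to extend a unitary operator between two subspaces to a
contraction, and such extensions are direct sums. Neither Parrott's
theorem nor a Schur complement is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\cU$, $\cX$ and $\cY$ are Hilbert spaces, operators are
linear and bounded, and $\dim$ is the Hilbert-space dimension. A
holomorphic function on the unit disk whose values are contractions from
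$\cU$ to $\cY$ can be written as $S(\lam)=D+\lam C(I-\lam A)^{-1}B$ with
$\sbm{A&B\\C&D}$ coisometric and $(C,A)$ observable \cite{dBR}. The input
operator $B$ is then determined by $S$, $C$ and $A$. On the unit ball
$\B^d$ of ${\mathbb C}^d$ this uniqueness is lost, and the main theorem
of Ball, Bolotnikov and Fang \cite{BBF} lists all the possible input
operators. Our purpose is to simplify its proof.

The Arveson space has reproducing kernel
$(1-\langle\lam,\zeta\rangle)^{-1}$ on $\B^d$. Its contractive
multipliers, with values operators from $\cU$ to $\cY$, form the
\emph{Schur class} $\cS_d(\cU,\cY)$. Equivalently, $S\in\cS_d(\cU,\cY)$
when the kernel
\[
K_S(\lam,\zeta)=\frac{I-S(\lam)S(\zeta)^*}{1-\langle\lam,\zeta\rangle}
\]
is positive. Given $A\colon\cX\to\cX^d$ and $C\colon\cX\to\cY$, we call
the output pair $(C,A)$ \emph{contractive} or \emph{isometric} if the
column $M=\sbm{A\\C}$ has that property. For a contractive pair and
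$\lam\in\B^d$, put
\begin{gather*}
Z(\lam)=\bmat{\lam_1I_\cX&\cdots&\lam_dI_\cX},\qquad
H(\lam)=C(I-Z(\lam)A)^{-1},\\
\cD=\cspan\{Z(\zeta)^*H(\zeta)^*y:\zeta\in\B^d,\ y\in\cY\}\subset\cX^d,
\qquad \cE=\cD\oplus\cY .
\end{gather*}
With $\cD^\perp=\cX^d\ominus\cD$ we have
$\cX^d\oplus\cY=\cD^\perp\oplus\cE$.

\begin{definition}\label{D:real}
A contraction
\begin{equation}\label{U}
\bU=\bmat{A&B\\C&D}\colon\bmat{\cX\\\cU}\to\bmat{\cX^d\\\cY}
\end{equation}
is a \emph{contractive realization} of $S$ if
$S(\lam)=D+H(\lam)Z(\lam)B$ on $\B^d$. The realization is
\emph{weakly coisometric} if, in addition, $\bU^*$ is isometric on $\cE$.
It is \emph{coisometric} or \emph{unitary} if the operator $\bU$ is.
\end{definition}

Weakly coisometric realizations go back to \cite{BTV}. The problem is to
find all of them when $S$ and a contractive pair $(C,A)$ are given and
satisfy
\begin{equation}\label{hyp}
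K_S(\lam,\zeta)=H(\lam)H(\zeta)^*\qquad(\lam,\zeta\in\B^d).
\end{equation}
The answer in \cite{BBF} uses the following objects. Let
\[
\cU_S^0=\{u\in\cU:S(\lam)u\equiv0\},\qquad
T_{11}=M^*|_{\cD^\perp}=A^*|_{\cD^\perp},\qquad T=M^*|_{\cE}
\]
($T$ is called $T_{12}$ there), and let $\Delta=(I-T^*T)^{1/2}$ and
$\Delta_*=(I-TT^*)^{1/2}$. Since $T_{11}T_{11}^*+TT^*=M^*M\le I$, we have
$\|T_{11}^*x\|\le\|\Delta_*x\|$ for $x\in\cX$. Hence there is a unique
contraction
\[
G_1\colon\cRan\Delta_*\to\cD^\perp\quad\text{with}\quad
G_1\Delta_*=T_{11}^*;\qquad\text{we set}\quad
\Omega=(I-G_1G_1^*)^{1/2}.
\]
Finally, $C_V\colon\cD\to\cU$ and $G_2\colon\cRan\Delta\to\cU$ are
specified by
\begin{equation}\label{CV}
C_VZ(\zeta)^*H(\zeta)^*y=(S(\zeta)^*-S(0)^*)y,\qquad
G_2\Delta=\bmat{C_V&S(0)^*}.
\end{equation}
That these two formulas define bounded operators will come out of the
proof.

\begin{theorem}[{\cite[Theorems 2.4 and 2.7]{BBF}}]\label{T:main}
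Let $S\in\cS_d(\cU,\cY)$ and a contractive pair $(C,A)$ satisfy
\eqref{hyp}, and let $D=S(0)$.
\begin{enumerate}
\item The operator \eqref{U} is a weakly coisometric realization of $S$
if and only if
\begin{equation}\label{B}
B=\bmat{X^*\\C_V^*}\colon\cU\to\bmat{\cD^\perp\\\cD},\qquad
X=-G_2T^*G_1^*+Q\Omega,
\end{equation}
for a contraction $Q\colon\cRan\Omega\to\cU_S^0$. In particular, such
realizations exist.
\item The realization is coisometric if and only if $Q$ is an isometry.
A coisometric realization with output pair $(C,A)$ exists if and only if
$\dim\cRan\Omega\le\dim\cU_S^0$.
\item The realization is unitary if and only if $(C,A)$ is isometric and
$Q$ is unitary. A unitary realization with output pair $(C,A)$ exists if
and only if $(C,A)$ is isometric and
$\dim(\Ker A^*\cap\cD^\perp)=\dim\cU_S^0$.
\end{enumerate}
\end{theorem}

The proof in \cite{BBF} treats $X$ as the missing corner of a $2\times2$
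contraction. It obtains existence from Parrott's theorem \cite{Parrott}
and formula \eqref{B} from a Schur complement in a $4\times4$ operator
matrix. The coisometric and unitary cases then need further
computations. For the state space $\cH(K_S)$, the existence statement
appears again in \cite[Theorem 2.5]{BB}. In the same setting, Jury
\cite[Theorem 4.4]{Jury} (for scalar $S$) and Jury and Martin \cite{JM}
relate $A$ to $B$ through their action on kernel functions; see also
\cite{MR}. We know of no earlier proof of the whole of
Theorem~\ref{T:main} other than the original one.

We impose the two conditions on $\bU$ in the opposite order to
\cite{BBF}: contractivity first, and the realization formula second. If
$I-MM^*=L^*L$, the contractions with first column $M$ are the operators
$\bmat{M&L^*\Gamma^*}$ with $\|\Gamma\|\le1$. The realization formula
says that $\Gamma$ extends a certain unitary $W$ between two subspaces,
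so $\Gamma=Q\oplus W$. Existence, the parametrization and the
coisometric and unitary cases are all read off from this. Formula
\eqref{B} results from choosing $L$ triangular.

The ingredients are classical, and only their arrangement is ours. The
description of the contractions with a given column is Douglas's lemma
\cite{Douglas}. The operator $W$ comes from the usual ``lurking
isometry'' argument, as in \cite{BTV}. The factorization of $I-MM^*$ and
an isometry like $W$ both occur in \cite[Theorems 2.2 and 2.11]{BBF},
where they serve to construct $S$ from $(C,A)$. The triangular factor is
familiar from the theory of contractive completions \cite{AG,DKW}. No
result of these papers is assumed below.

Section~\ref{S:proof} contains the proof of Theorem~\ref{T:main}.
Section~\ref{S:model}, which is not needed for that proof, shows how the
theorem applies to the de Branges--Rovnyak model.

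\section{Realizations with a given output pair}\label{S:proof}

We keep the hypotheses of Theorem~\ref{T:main}. Write $\bU=\bmat{M&N}$
with $N=\sbm{B\\D}$, and set
\[
F(\lam)=\bmat{H(\lam)Z(\lam)&I_\cY}\colon\cX^d\oplus\cY\to\cY .
\]
The realization formula then reads $F(\lam)N=S(\lam)$. The vectors
$F(\zeta)^*y$ span a dense subspace of $\cE$, because
$F(0)^*y=0\oplus y$. From $C=H(\lam)(I-Z(\lam)A)$ and
$Z(\lam)Z(\zeta)^*=\langle\lam,\zeta\rangle I$ we get
\begin{equation}\label{F}
F(\lam)M=H(\lam),\qquad
F(\lam)F(\zeta)^*=I+\langle\lam,\zeta\rangle H(\lam)H(\zeta)^* .
\end{equation}

Fix a Hilbert space $\cK$ and an operator $L\colon\cX^d\oplus\cY\to\cK$
with dense range such that
\begin{equation}\label{L}
L^*L=I-MM^* .
\end{equation}
The positive square root, regarded as a map into the closure of its
range, is one choice. Decompose $\cK=\cK_0\oplus\cK_1$ and
$\cU=\cU_S^0\oplus\cU_1$, where
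\[
\cK_1=\overline{L\cE},\qquad
\cU_1=\cspan\{S(\zeta)^*y:\zeta\in\B^d,\ y\in\cY\}.
\]
By \eqref{F}, \eqref{L} and \eqref{hyp},
\[
F(\lam)L^*LF(\zeta)^*
=I-(1-\langle\lam,\zeta\rangle)H(\lam)H(\zeta)^*=S(\lam)S(\zeta)^* .
\]
Therefore the map
\begin{equation}\label{W}
W\colon LF(\zeta)^*y\mapsto S(\zeta)^*y
\end{equation}
preserves inner products and extends to a unitary operator from $\cK_1$
onto $\cU_1$.

\begin{theorem}\label{T:L}
The contractive realizations $\bU=\bmat{M&N}$ of $S$ are in one-to-one
correspondence with the contractions $Q\colon\cK_0\to\cU_S^0$, by the
formula
\begin{equation}\label{N}
N^*=(Q\oplus W)L .
\end{equation}
All of them are weakly coisometric. Moreover, $\bU$ is coisometric if and
only if $Q$ is an isometry, and $\bU$ is unitary if and only if $M$ is an
isometry and $Q$ is unitary. If $M$ is an isometry, then
$\dim\cK_0=\dim(\Ker A^*\cap\cD^\perp)$.
\end{theorem}

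\begin{proof}
Since $I-\bU\bU^*=L^*L-NN^*$, the operator $\bU$ is a contraction exactly
when $\|N^*h\|\le\|Lh\|$ for all $h$. This means that $N^*=\Gamma L$ for a
contraction $\Gamma\colon\cK\to\cU$, which is unique because $L$ has
dense range. Such a $\bU$ realizes $S$ if and only if
$\Gamma LF(\zeta)^*=S(\zeta)^*$ for all $\zeta$. By \eqref{W}, this says
that $\Gamma|_{\cK_1}=W$, that is,
\[
\Gamma=\bmat{Q&0\\Y&W}\colon\bmat{\cK_0\\\cK_1}\to\bmat{\cU_S^0\\\cU_1}
\]
for some $Q$ and $Y$. If $\Gamma$ is a contraction, then
$YY^*+WW^*\le I=WW^*$, so $Y=0$. As $Q\oplus W$ is a contraction exactly
when $Q$ is, \eqref{N} follows.

For this $\bU$ we have
\[
I-\bU\bU^*=L^*(I-\Gamma^*\Gamma)L=L^*\bigl((I-Q^*Q)\oplus0\bigr)L .
\]
The right side vanishes on $\cE$ because $L\cE\subset\cK_1$, so $\bU$ is
weakly coisometric. Since $L$ has dense range, the right side is zero if
and only if $Q^*Q=I$.

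If $\bU$ is unitary, its column $M$ is an isometry. Assume now that $M$
is an isometry. Then $L^*L$ is the projection onto $\Ker M^*$, and $L$
has dense range, so $L^*$ maps $\cK$ isometrically onto $\Ker M^*$. Thus
$\bmat{M&L^*}$ is unitary, and
$\bU=\bmat{M&L^*}(I_\cX\oplus\Gamma^*)$ is unitary if and only if $Q$ is.
Finally, $k\in\cK_0$ means that $L^*k\perp\cE$, so $L^*$ carries $\cK_0$
onto $\Ker M^*\cap\cD^\perp=\Ker A^*\cap\cD^\perp$.
\end{proof}

It remains to choose $L$ so that \eqref{N} becomes \eqref{B}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
From $T^*\Delta_*^2=\Delta^2T^*$ and polynomial approximation of the
square root we get $T^*\Delta_*=\Delta T^*$. In particular, $T^*$ maps
$\cRan\Delta_*$ into $\cRan\Delta$, and we may define
\[
L=\bmat{\Omega&0\\-T^*G_1^*&\Delta}\colon
\bmat{\cD^\perp\\\cE}\to\bmat{\cRan\Omega\\\cRan\Delta}=:\cK .
\]
The second column has dense range in $\cRan\Delta$, and the first row has
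dense range in $\cRan\Omega$. Hence $L$ has dense range,
$\cK_1=\cRan\Delta$ and $\cK_0=\cRan\Omega$. Using $\Delta_*G_1^*=T_{11}$
and $M^*=\bmat{T_{11}&T}$, we find
\[
L^*L=\bmat{I-G_1\Delta_*^2G_1^*&-G_1T\Delta\\-\Delta T^*G_1^*&\Delta^2}
=\bmat{I-T_{11}^*T_{11}&-T_{11}^*T\\-T^*T_{11}&I-T^*T}=I-MM^*,
\]
so Theorem~\ref{T:L} applies to this $L$.

By \eqref{W}, the bounded operator $W\Delta\colon\cE\to\cU$ sends
$F(\zeta)^*y$ to $S(\zeta)^*y$. Setting $\zeta=0$ and subtracting, we see
that it sends $0\oplus y$ to $S(0)^*y$ and
$Z(\zeta)^*H(\zeta)^*y\oplus0$ to $(S(\zeta)^*-S(0)^*)y$. Thus \eqref{CV}
holds with $C_V=W\Delta|_{\cD}$ and $G_2=W$. On
$\cD^\perp\oplus\cD\oplus\cY$, formula \eqref{N} now reads
\[
N^*=\bmat{Q\Omega-G_2T^*G_1^*&C_V&S(0)^*},
\]
which is \eqref{B} together with $D=S(0)$. This proves (1); for
existence, take $Q=0$. Parts (2) and (3) follow from the remaining
assertions of Theorem~\ref{T:L}, since an isometry from $\cK_0$ to
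$\cU_S^0$ exists exactly when $\dim\cK_0\le\dim\cU_S^0$, and a unitary
exists exactly when the dimensions are equal.
\end{proof}

\begin{remark}
The function $\Theta(\lam)=F(\lam)L^*$ is realized by the coisometry
$\bmat{M&L^*}$, and $\cK_0=\{k\in\cK:\Theta(\lam)k\equiv0\}$. So the free
parameter $Q$ is a contraction from the inputs annihilated by $\Theta$ to
the inputs annihilated by $S$. The realization is unique precisely when
one of these two spaces is zero, which is the criterion in
\cite[Corollary 2.8]{BBF}.
\end{remark}

\section{Realizations on the de Branges--Rovnyak space}\label{S:model}

Let $S\in\cS_d(\cU,\cY)$, and let $\cX=\cH(K_S)$ be the Hilbert space of
$\cY$-valued functions with reproducing kernel $K_S$. Denote evaluation
at $\lam$ by $E(\lam)\colon\cX\to\cY$, so that
$K_S(\lam,\zeta)=E(\lam)E(\zeta)^*$, and put $C=E(0)$. An operator
$A\colon\cX\to\cX^d$ is a \emph{contractive solution of the Gleason
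problem} if $(C,A)$ is contractive and
$f(\lam)-f(0)=\sum_j\lam_j(A_jf)(\lam)$ for all $f\in\cX$, that is,
\begin{equation}\label{gleason}
E(\lam)(I-Z(\lam)A)=C\qquad(\lam\in\B^d).
\end{equation}
A weakly coisometric realization of $S$ with such a pair $(C,A)$ is a
\emph{generalized functional-model realization}. A realization is
\emph{observable} if $H(\lam)x\equiv0$ forces $x=0$.

The next theorem collects \cite[Theorems 3.1 and 3.4]{BBF}. Apart from
the appeal to Theorem~\ref{T:main}, the arguments are the standard ones
(compare \cite{ADR,BBF} and \cite[Section 2]{BB}). We include them to
keep the account complete.

\begin{theorem}\label{T:model}
Let $S\in\cS_d(\cU,\cY)$.
\begin{enumerate}
\item The Gleason problem for $\cH(K_S)$ has a contractive solution.
\item Every contractive solution $A$ occurs in a generalized
functional-model realization of $S$. All such realizations with the given
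$A$ are described by Theorem~\ref{T:main}, and
$\cD^\perp=\{h\in\cH(K_S)^d:\sum_j\lam_jh_j(\lam)\equiv0\}$.
\item Every observable weakly coisometric realization of $S$ becomes a
generalized functional-model realization after a unitary change of the
state space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The identity
$\langle\lam,\zeta\rangle K_S(\lam,\zeta)+I
=K_S(\lam,\zeta)+S(\lam)S(\zeta)^*$ shows that
\[
Z(\zeta)^*E(\zeta)^*y\oplus y\mapsto E(\zeta)^*y\oplus S(\zeta)^*y
\]
extends to an isometry on the closed span of the vectors on the left.
Extend it by zero to $\cX^d\oplus\cY$, and write its $\cX$-component as
$\bmat{A^*&C_0^*}$. Then $(C_0,A)$ is contractive and
$E(\lam)Z(\lam)A+C_0=E(\lam)$. Setting $\lam=0$ gives $C_0=C$, so
\eqref{gleason} holds.

(2) For a contractive pair, \eqref{gleason} says that $H=E$. Hence
\eqref{hyp} holds and Theorem~\ref{T:main} applies. Also, $h\perp\cD$
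means that $E(\lam)Z(\lam)h\equiv0$.

(3) Mark the objects belonging to the given realization with a tilde. By
the first identity in \eqref{F} and the realization formula,
\[
\widetilde\bU^*\widetilde F(\zeta)^*y
=\widetilde H(\zeta)^*y\oplus S(\zeta)^*y .
\]
As $\widetilde\bU^*$ preserves the inner products of the vectors
$\widetilde F(\zeta)^*y$, the second identity in \eqref{F} gives
$K_S(\lam,\zeta)=\widetilde H(\lam)\widetilde H(\zeta)^*$. By
observability, the vectors $\widetilde H(\zeta)^*y$ span a dense subspace
of $\widetilde\cX$. Therefore
$\widetilde H(\zeta)^*y\mapsto E(\zeta)^*y$ extends to a unitary
$J\colon\widetilde\cX\to\cH(K_S)$. Transporting $\widetilde\bU$ by $J$
yields a weakly coisometric realization on $\cH(K_S)$ with
$H(\lam)=\widetilde H(\lam)J^*=E(\lam)$. Its output operator is then
$E(0)$, and its state operator satisfies \eqref{gleason}.
\end{proof}

\end{document}
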